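\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}

\DeclareMathOperator{\enmo}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Endomorphisms of Reinhardt domains]{A short proof that endomorphisms determine pseudoconvex Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Endomorphism semigroup, conjugating mapping, Reinhardt domain, entire curve}
\subjclass[2020]{32Q02, 32E10, 20M20}

\begin{document}

\begin{abstract}
Andrist and Zwonek proved that every isomorphism between the semigroups of holomorphic endomorphisms of two pseudoconvex Reinhardt domains in $\CC^2$ is induced by a biholomorphic or anti-biholomorphic mapping. We give a short, elementary proof that works in every dimension. It applies to any two domains each of which is bounded or contains an entire curve. One more lemma extends the result to Stein manifolds that contain an entire curve.
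\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bers \cite{Bers}, a plane domain can be recovered from its ring of holomorphic functions, up to a conformal or anti-conformal mapping. One may ask the same of the semigroup $\enmo(X)$ of holomorphic self-mappings, or endomorphisms, of a complex manifold $X$. In this paper manifolds are connected, and complex spaces are reduced and have countable topology.

An observation of Schreier \cite{Schreier} turns the question into one about point mappings.

\begin{lemma}\label{lem-schreier}
For complex spaces $X$ and $Y$, every semigroup isomorphism $\Phi \colon \enmo(X) \to \enmo(Y)$ has the form $\Phi(f) = \psi \circ f \circ \psi^{-1}$ with a bijection $\psi \colon X \to Y$.
\end{lemma}

\begin{proof}
An endomorphism $c$ is constant if and only if $c \circ f = c$ for all endomorphisms $f$. Writing $c_x$ for the constant with value $x$, we can thus define a bijection $\psi$ by $\Phi(c_x) = c_{\psi(x)}$. Now apply $\Phi$ to $f \circ c_x = c_{f(x)}$.
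\end{proof}

No regularity of $\psi$ is known at this point. We use the terminology of Andrist \cite{Andrist}.

\begin{definition}
A bijection $\psi \colon X \to Y$ is \emph{conjugating} if $\psi \circ f \circ \psi^{-1} \in \enmo(Y)$ for all $f \in \enmo(X)$. It is \emph{iso-conjugating} if $\psi^{-1}$ is conjugating as well.
\end{definition}

Iso-conjugating mappings were shown to be (anti-)biholomorphic by Hinkkanen \cite{Hinkkanen} for $\CC$, by Eremenko \cite{Eremenko} for Riemann surfaces with non-constant bounded holomorphic functions, by Merenkov \cite{Merenkov} for bounded domains in $\CC^n$, and by Buzzard and Merenkov \cite{BM} for $\CC^n$. The last three proofs linearize endomorphisms at an attracting fixed point. Andrist \cite{Andrist} treated Stein spaces with a properly embedded complex line, by a reduction to the case of $\CC$. For arbitrary unbounded domains the statement is false \cite{Hinkkanen, BM}.

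Andrist and Zwonek \cite[Theorem 1.4]{AZ} recently proved the case $n = m = 2$ of the following theorem, and partial results in higher dimensions.

\begin{theorem}\label{thm-reinhardt}
Let $D_1 \subset \CC^n$ and $D_2 \subset \CC^m$ be pseudoconvex Reinhardt domains, and let $\Phi \colon \enmo(D_1) \to \enmo(D_2)$ be an isomorphism of semigroups. Then $\Phi(f) = \psi \circ f \circ \psi^{-1}$ for a biholomorphic or anti-biholomorphic mapping $\psi \colon D_1 \to D_2$.
\end{theorem}

Their proof distinguishes four kinds of domains. Two are covered by the theorems of Merenkov and Andrist. Domains that retract to $\CC_\ast = \CC \setminus \{0\}$ require a separate study of $\enmo(\CC_\ast)$. The remaining domains lie over half-planes and strips of irrational slope. For these they compute all endomorphisms, and then use a Bers-type theorem and the holomorphic classification of such domains.

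We give one argument for all four kinds, which uses none of these results. By an \emph{entire curve} in $X$ we mean a non-constant holomorphic mapping $\CC \to X$. It need not be injective or proper.

\begin{theorem}\label{thm-domains}
Let $X \subset \CC^n$ and $Y \subset \CC^m$ be domains, each of which is bounded or contains an entire curve. Then every iso-conjugating mapping $\psi \colon X \to Y$ is biholomorphic or anti-biholomorphic.
\end{theorem}

The idea is to conjugate the endomorphisms $x \mapsto \gamma(a + b \cdot x)$, where $\gamma$ is a holomorphic curve in $X$ and $b \cdot x = \sum b_j x_j$. If $\theta$ is a component of $\psi \circ \gamma$, we find that $\theta(a + b \cdot \psi^{-1})$ is holomorphic. Averaging in $a$ and differentiating in $b$ then removes $\theta$.

The use of endomorphisms that factor through a curve as substitutes for functions is due to Andrist \cite{Andrist}. Smoothing and differentiating the outer function is a classical device for functions that operate on a uniform algebra; see de Leeuw and Katznelson \cite{dLK}. What we add is that local boundedness suffices to apply this device, and that one entire curve yields local boundedness.

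Theorem~\ref{thm-reinhardt} follows from Theorem~\ref{thm-domains} and a geometric result of Zwonek \cite{Zwonek}, whose short proof we include. This is all done in Sections \ref{sec-criterion}--\ref{sec-reinhardt}. Section~\ref{sec-stein} is not needed for Theorem~\ref{thm-reinhardt}. There we remove the hypothesis on the target:

\begin{theorem}\label{thm-stein}
Let $X$ be a Stein manifold that contains an entire curve, and let $Y$ be a connected complex space. Then every conjugating mapping $\psi \colon X \to Y$ is biholomorphic or anti-biholomorphic. If $\psi$ is iso-conjugating, the connectedness of $Y$ is automatic.
\end{theorem}

Since $\exp$ is an entire curve in $\CC_\ast$, this contains the results of \cite[Proposition 1.3 and Theorem 1.5]{AZ} on $\CC_\ast$ and on Stein manifolds that retract to it.

\section{A criterion for holomorphy}\label{sec-criterion}

We write $\DD$ for the unit disc. In the next lemma, neither $v$ nor $\theta$ is assumed to be measurable.

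\begin{lemma}\label{lem-criterion}
Let $B \subset \CC^m$ be the unit ball, $m \geq 1$. Let $v \colon B \to \CC^n$ be injective, with $v(0) = 0$ and $\varepsilon |v| < 1$ for some $\varepsilon > 0$. Let $\theta \colon 2\DD \to \CC$ be bounded, and non-constant on $\DD$. Suppose that the functions
\begin{equation}\label{eq-family}
B \ni y \mapsto \theta\bigl(a + b \cdot v(y)\bigr), \qquad a \in \DD, \quad b \in \CC^n, \ |b| < \varepsilon,
\end{equation}
are holomorphic. Then $v$ is holomorphic or anti-holomorphic.
\end{lemma}

\begin{proof}
\emph{Continuity of $\theta$.} Put $M := \sup |\theta|$. The Schwarz lemma gives
\[
\bigl|\theta\bigl(a + b \cdot v(y)\bigr) - \theta(a)\bigr| \leq 2M |y|.
\]
Fix $y \neq 0$. Then $v(y) \neq 0$, and $b \cdot v(y)$ fills a disc around $0$ as $b$ varies. Hence $|\theta(a + w) - \theta(a)| \leq 2M|y|$ for all small $w$. Since $|y|$ can be taken arbitrarily small, $\theta$ is continuous on $\DD$.

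\emph{Averaging.} For a smooth function $\chi$ with compact support in $\DD$ and for $w$ near $0$, put
\[
H(w) := \int \chi(a)\, \theta(a + w) \, dA(a) = \int \chi(a - w)\, \theta(a) \, dA(a),
\]
where $dA$ is area measure. The second integral shows that $H$ is smooth and that
\[
H(w) = H(0) + \alpha w + \beta \overline{w} + O(|w|^2),
\]
where $\alpha = -\int \theta \, \partial_a \chi \, dA$ and $\beta = -\int \theta \, \partial_{\bar a} \chi \, dA$. As $\theta$ is continuous and non-constant on $\DD$, its distributional derivatives do not both vanish there. So we can fix $\chi$ with $(\alpha, \beta) \neq (0,0)$.

For small $b$, the function $H(b \cdot v)$ is holomorphic on $B$. Indeed, the Riemann sums of the first integral are linear combinations of the functions \eqref{eq-family}. They converge uniformly on $B$, because $\theta$ is uniformly continuous on compact subsets of $\DD$.

\emph{Differentiation.} Let $b \in \CC^n$ be arbitrary. Since $v$ is bounded,
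\[
\frac{H(t\, b \cdot v) - H(0)}{t} \longrightarrow \alpha \, b \cdot v + \beta \, \overline{b \cdot v} \qquad (t \to 0, \ t \in \RR)
\]
uniformly on $B$, so the limit is holomorphic. The choices $b = e_j$ and $b = i e_j$ show that $\alpha v_j + \beta \overline{v_j}$ and $\alpha v_j - \beta \overline{v_j}$ are holomorphic for every $j$. Thus $\alpha v$ and $\beta \overline{v}$ are both holomorphic, and one of $\alpha, \beta$ is non-zero.
\end{proof}

\section{Domains that are bounded or contain an entire curve}\label{sec-domains}

Let $X \subset \CC^n$ be a domain that is bounded or contains an entire curve. Let $\psi \colon X \to Y$ be a conjugating mapping onto a complex manifold, and put $u := \psi^{-1} \colon Y \to \CC^n$.

Fix a non-constant holomorphic mapping $\gamma \colon \Delta \to X$, where $\Delta := 3\DD$ if $X$ is bounded and $\Delta := \CC$ otherwise. If $f \colon X \to \Delta$ is holomorphic, then $\gamma \circ f \in \enmo(X)$, and therefore
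\begin{equation}\label{eq-conjugate}
\psi \circ \gamma \circ f \circ u \in \enmo(Y).
\end{equation}

\begin{lemma}\label{lem-bounded}
The mapping $u$ is locally bounded.
\end{lemma}

\begin{proof}
Suppose not. Then $X$ is unbounded, so $\Delta = \CC$. There are an index $j$ and a convergent sequence $(y_k)$ in $Y$ such that the numbers $w_k := u_j(y_k)$ are distinct and tend to $\infty$. Choose $p, q \in \CC$ with $\gamma(p) \neq \gamma(q)$. By the Weierstrass interpolation theorem there is an entire function $P$ with $P(w_k) = p$ for even $k$ and $P(w_k) = q$ for odd $k$. For $f(x) := P(x_j)$, the continuous mapping \eqref{eq-conjugate} alternates between two distinct values along $(y_k)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-holomorphic}
Suppose that $\psi(\gamma(2\DD))$ lies in an open set $V \subset Y$ that admits a bounded injective holomorphic mapping $g \colon V \to \CC^N$. Then $u$ is holomorphic or anti-holomorphic.
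\end{lemma}

\begin{proof}
Since $g \circ \psi$ is injective and $\gamma$ is non-constant on $\DD$, some component $\theta := g_k \circ \psi \circ \gamma \colon 2\DD \to \CC$ is non-constant on $\DD$. It is also bounded.

Let $y_0 \in Y$. By Lemma~\ref{lem-bounded}, $v := u - u(y_0)$ is bounded on a coordinate ball $B$ centred at $y_0$. For $a \in \DD$ and $|b| < \varepsilon$ put
\[
f(x) := a + b \cdot (x - u(y_0)).
\]
If $\varepsilon$ is small enough, then $\varepsilon |v| < 1$ on $B$ and all these $f$ map $X$ into $\Delta$. By \eqref{eq-conjugate},
\[
\theta(a + b \cdot v) = g_k \circ (\psi \circ \gamma \circ f \circ u)
\]
is holomorphic on $B$. Lemma~\ref{lem-criterion} shows that $u$ is holomorphic or anti-holomorphic near $y_0$. Being injective, $u$ cannot be both on a non-empty open set. As $Y$ is connected, the same alternative holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-domains}]
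The hypotheses are symmetric in $X$ and $Y$, so Lemma~\ref{lem-bounded} shows that $\psi$ is locally bounded too. In particular, $\psi$ is bounded on the compact set $\gamma(2\overline{\DD})$. Apply Lemma~\ref{lem-holomorphic}, with $V$ the intersection of $Y$ with a large ball and $g$ the inclusion. It follows that $\psi^{-1}$ is holomorphic or anti-holomorphic. By symmetry so is $\psi$, and the two are of the same type because their composition is the identity.
\end{proof}

\section{Pseudoconvex Reinhardt domains}\label{sec-reinhardt}

\subsection{Reinhardt domains without entire curves}
A Reinhardt domain $D \subset \CC^n$ is a domain invariant under rotation of each coordinate. We need two textbook properties of pseudoconvex Reinhardt domains \cite[Chapter 1]{JP}:
\begin{enumerate}
\item[(R1)] The set $\log D := \{x \in \RR^n : (e^{x_1}, \dots, e^{x_n}) \in D\}$ is convex.
\item[(R2)] If $D$ meets $\{z_j = 0\}$, then replacing the $j$-th coordinate of any point of $D$ by $0$ gives a point of $D$.
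\end{enumerate}
The following is part of Zwonek's characterization of hyperbolic Reinhardt domains.

\begin{proposition}[Zwonek \cite{Zwonek}]\label{prop-dichotomy}
A pseudoconvex Reinhardt domain $D \subset \CC^n$ without entire curves is biholomorphic to a bounded domain.
\end{proposition}

\begin{proof}
For a Reinhardt domain $G \subset \CC^k$, let $K(G)$ be the convex cone of all $s \in \RR^k$ such that $|z_1|^{s_1} \cdots |z_k|^{s_k}$ is bounded on $G \cap \CC_\ast^k$. If $\log G$ is convex and $G$ has no entire curve, then $K(G)$ has interior points. Otherwise $K(G)$ is orthogonal to some $\xi \neq 0$. Then every open half-space containing $\log G$ is invariant under translation by $\RR\xi$, and so is their intersection $\log G$. For $x \in \log G$ we obtain the entire curve $\lambda \mapsto (e^{x_1 + \lambda \xi_1}, \dots, e^{x_k + \lambda \xi_k})$ in $G$, a contradiction.

Order the coordinates so that $D$ meets $\{z_j = 0\}$ exactly for $j > p$, and write $z = (z', z'') \in \CC_\ast^p \times \CC^{n-p}$. Let $G_0$ and $G_j$, $j > p$, be the images of $D$ under $z \mapsto z'$ and $z \mapsto (z', z_j)$. Their logarithmic images are convex by (R1). By (R2) they are slices of $D$, so they contain no entire curve.

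If $p \geq 1$, choose a primitive integer vector in the interior of $K(G_0)$ and complete it to a basis of $\ZZ^p$. Adding a large multiple of it to the other basis vectors moves them into $K(G_0)$. The monomials with these exponents form an automorphism of $\CC_\ast^p$ that is bounded on $G_0$. After this change of the variables $z'$, which preserves (R1) and (R2), we may assume that $z'$ is bounded on $D$.

For $j > p$, the cone $K(G_j)$ contains a vector $(s, t) \in \RR^p \times \RR$ with $t \neq 0$. Since $G_j$ meets $\{z_j = 0\}$, we have $t > 0$, and we may take $t = 1$. As $z'$ is bounded, $(z_1 \cdots z_p)^N z_j$ is bounded on $D$ for every integer $N \geq s_1, \dots, s_p$. So for large $N$ the automorphism $z \mapsto (z', (z_1 \cdots z_p)^N z'')$ of $\CC_\ast^p \times \CC^{n-p}$ maps $D$ onto a bounded domain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-reinhardt}}
By Lemma~\ref{lem-schreier}, $\Phi$ is induced by an iso-conjugating mapping $\psi \colon D_1 \to D_2$. By Proposition~\ref{prop-dichotomy}, each $D_i$ contains an entire curve or can be replaced by a bounded biholomorphic copy. Theorem~\ref{thm-domains} now shows that $\psi$ is biholomorphic or anti-biholomorphic. \qed

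\section{Stein manifolds containing an entire curve}\label{sec-stein}

Let $X$, $Y$ and $\psi$ be as in Theorem~\ref{thm-stein}. Embed $X$ as a closed submanifold of some $\CC^n$, fix an entire curve $\gamma \colon \CC \to X$, and put $u := \psi^{-1}$. The space $Y$ is connected and infinite, so it has no isolated points.

Lemmas \ref{lem-bounded} and \ref{lem-holomorphic} remain valid in this setting. Their proofs do not use that $X$ is open in $\CC^n$. In Lemma~\ref{lem-criterion} the ball is replaced by a neighbourhood of $y_0$ in $Y$. Besides $y_0$ not being isolated, the proof of that lemma needs only two facts. A uniformly bounded family of holomorphic functions is equicontinuous, which replaces the Schwarz lemma, and a uniform limit of holomorphic functions is holomorphic. Both hold on reduced complex spaces \cite{GunningRossi}.

It remains to verify the hypothesis of Lemma~\ref{lem-holomorphic} without symmetry. Like Hinkkanen \cite{Hinkkanen}, we interpolate along a convergent sequence with values in a dense set.

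\begin{lemma}\label{lem-disc}
For every neighbourhood $V$ of $\psi(\gamma(0))$ there is an open disc in $\CC$ that $\psi \circ \gamma$ maps into $V$.
\end{lemma}

\begin{proof}
Otherwise $S := \{\lambda \in \CC : \psi(\gamma(\lambda)) \notin V\}$ is dense. Take distinct points $y_0, y_1, \ldots \in Y$ with $y_k \to y_0$. For $b \in \CC^n$ outside countably many hyperplanes, the numbers $w_k := b \cdot u(y_k)$ are distinct. Consider
\[
P(w) := \sum_{k \geq 1} c_k (w - w_0) \cdots (w - w_{k-1}).
\]
For $k \geq 1$, the value $P(w_k)$ depends only on $c_1, \dots, c_k$ and is a non-constant affine function of $c_k$. So we can choose the $c_k$ successively such that $P(w_k) \in S$ and the $k$-th term has modulus less than $2^{-k}$ for $|w| \leq k$. Then $P$ is entire and $P(w_0) = 0$. For $f(x) := P(b \cdot x)$, the mapping \eqref{eq-conjugate} sends $y_0$ to $\psi(\gamma(0))$ and every other $y_k$ outside $V$. This contradicts its continuity.
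\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stein}]
Apply Lemma~\ref{lem-disc} to an open neighbourhood $V$ that embeds into a ball. After an affine reparametrization of $\gamma$ we have $\psi(\gamma(2\DD)) \subset V$. By Lemma~\ref{lem-holomorphic}, and after replacing $X$ by its complex conjugate if necessary, $u \colon Y \to X$ is a holomorphic bijection.

Let $d := \dim X$. Injectivity gives $\dim Y \leq d$. Some irreducible component $Y_0$ has dimension $d$, since otherwise $u(Y)$ would have measure zero. A holomorphic injection of a pure $d$-dimensional reduced complex space into a $d$-dimensional complex manifold is biholomorphic onto an open subset \cite[Chapter 8]{GrauertRemmert}. Hence $Y_0 = u^{-1}(u(Y_0))$ is open as well as closed. So $Y_0 = Y$, and $u$ is biholomorphic.

Finally, a disconnected complex space has an endomorphism with exactly two values, whereas $X$ has none. Therefore $Y$ is connected whenever $\psi$ is iso-conjugating.
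\end{proof}

\end{document}
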